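\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proofof}[1]{\begin{IEEEproof}[Proof of #1]}{\end{IEEEproof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RCU}{\mathrm{RCU}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\seq}[1]{\mathbf{#1}}

\begin{document}

\title{Subexponential-Time Joint Decoding at the Random-Coding Exponent for Correlated Sources over Multiple-Access Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lossless joint source-channel coding (JSCC) scheme is presented for any fixed number of correlated memoryless sources and any discrete memoryless multiple-access channel (MAC). Its encoders combine Reed--Solomon codes with random symbol maps and run in nearly linear time. At block length $N$, its joint decoder runs in time $\exp(O(N\ln\ln N/\ln N))$. For any fixed $\epsilon>0$, its error probability is at most $e^{\epsilon N}$ times the random-coding union bound for joint maximum a posteriori decoding. The full random-coding exponent of the MAC is therefore attainable with subexponential complexity. The proof has two parts. First, interpolation with hidden derivatives is shown to certify, up to the counting threshold, that no tuple of polynomials passes through given random lists. Second, a covering inequality converts this certificate into a decoder: the few candidates that must be deleted to obtain a certificate reveal transmitted symbols. Channel coding for MACs and Slepian--Wolf coding are discussed as special cases.
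\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} correlated sources share a multiple-access channel (MAC), a good code may have to preserve their correlation in the channel inputs \cite{CES}. Random coding shows how reliable such a system can be. Under joint maximum a posteriori (MAP) decoding, the error probability falls exponentially, and the exponent is a minimum over the sets of users that may be in error \cite{SW,Gallager,LH}. Yang, Chen, and Qiu \cite{YCQ} showed that pairwise independent codewords suffice for lossless joint source-channel coding (JSCC). They obtained such codewords from a linear code followed by a quantizer that also sees the source. They then posed three problems: choosing the input distributions, constructing the codes, and decoding at low complexity with little loss. Constructions were given in \cite{YHCZQ}. This paper concerns decoding.

If the error probability is only required to vanish, efficient methods are available, such as concatenation \cite{Forney}, rate splitting \cite{GRUW}, and polar coding \cite{STY}. They give up reliability. The classical concatenated codes have exponents below the random-coding exponent even for one user \cite{Forney,BZ}, and the error probability of polar codes is not exponentially small. Successive decoding imposes a chain of single-user conditions, which is more restrictive than the conditions for joint decoding. To our knowledge, all earlier methods that attain the joint random-coding exponent of a general MAC with two or more users take exponential time.

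Brakensiek, Chen, Putterman, Zhang, and Zheng \cite{BCPZZ} recently introduced interpolation with hidden derivatives, and used it to list decode Reed--Solomon codes over prime fields up to capacity. Jeronimo \cite{Jeronimo} developed the method further and treated input lists of bounded size; see also \cite{HKS}. These algorithms find a differential equation for one unknown polynomial and solve it. A MAC presents several unknown polynomials and joint lists for their values. One equation does not determine them, and the sizes of the lists alone cannot guarantee further equations (Remark~\ref{re:diagonal}). We therefore use interpolation differently and never solve an equation. The outcome is a decoder with subexponential running time that attains the joint exponent for every fixed number of users.

Section~\ref{sec:certificates} sets up a linear-algebraic test that can prove that no tuple of polynomials passes through given lists. Theorem~\ref{th:certificate} states that this test succeeds on random lists up to the threshold predicted by counting. The section ends with a covering inequality for product spaces.

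Section~\ref{sec:JSCC} treats the coding problem. After the random-coding bound is recalled in Section~\ref{subsec:formulation}, the encoders are defined in Section~\ref{subsec:encoders} and the decoder in Section~\ref{subsec:decoder}. The decoder tries to prove that nothing was sent. It can succeed after deleting a few candidates from each block, and many of the transmitted symbols must then be among those deleted. This leads to the main result, Theorem~\ref{th:main}.

Special cases and limitations are discussed in Section~\ref{sec:discussion}. The proofs are collected in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} compares the result with earlier methods.

We write $\mathcal{I}_n=\{1,\ldots,n\}$ and $x_+=\max\{x,0\}$. Sequences are set in boldface, expectation is denoted by $\Ex$, and logarithms are natural. Implied constants may depend on any quantity that has been declared fixed.

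\section{Polynomials, Random Lists, and Certificates}\label{sec:certificates}

Fix an integer $\kappa\ge1$ and a number $\eta\in(0,1)$. Throughout this section, $n$ is sufficiently large in terms of $\kappa$ and $\eta$. Let $\F$ be a field with $q$ elements, where $n\le q\le4n$, and let $a_1,\ldots,a_n\in\F$ be distinct. Let $k_1,\ldots,k_\kappa$ be integers in $[\eta n,n]$, with sum $k$.

A tuple $f=(f_1,\ldots,f_\kappa)$ in $\F[T]^\kappa$ is \emph{admissible} if $\deg f_s\le k_s$ for all $s$. A \emph{list} is a subset of $\F^\kappa$. Given lists $L_1,\ldots,L_n$, we say that $f$ \emph{misses} $L_j$ if $f(a_j)\notin L_j$. A random list is \emph{homogeneous} if all its translates have the same distribution. The lists will have expected sizes at most $\ell_1,\ldots,\ell_n$, where $\ell_j\ge1$ and
\begin{equation}\label{eq:budget}
\sum_{j=1}^n\ln\ell_j\le(\kappa n-k-\eta n)\ln n.
\end{equation}
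Apart from the slack $\eta$, this says that the expected number of admissible tuples that miss no list is less than one.

Put
\begin{gather*}
d=\lfloor n/\ln^2n\rfloor,\qquad B=d^2,\qquad m=\kappa B\ln n,\qquad \Delta=B(k+\eta n/4)\ln n,\\
m_j=\bigl\lfloor B\bigl((\kappa-\eta/4)\ln n-\ln\ell_j\bigr)\bigr\rfloor_+\le m.
\end{gather*}
Introduce variables $U_{s,t}$ for $s\in\mathcal{I}_\kappa$ and $0\le t\le d$. For a monomial $U^\beta$, define $\wt(\beta)=\sum_{s,t}t\beta_{s,t}$ and $|\beta_s|=\sum_{t\ge1}\beta_{s,t}$. Let $\mathcal{B}$ be the set of monomials with
\begin{equation}\label{eq:monomials}
\beta_{s,0}\le B\ \ (s\in\mathcal{I}_\kappa),\qquad \wt(\beta)\le\kappa dB,\qquad \sum_sk_s|\beta_s|\le Bk(\ln d+3).
\end{equation}
Let $M$ be the free $\F[T]$-module with basis $\mathcal{B}$, and let $R=|\mathcal{B}|$. The \emph{degree} of an element of $M$ is the largest degree of its terms, where
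\[
\deg(T^aU^\beta)=a+\sum_sk_s(\beta_{s,0}+|\beta_s|).
\]
The set $\mathcal{B}$ is closed under taking divisors. Each of its members has degree at most $Bk\ln n$, and has total degree in the variables $U$ at most $2\kappa B\ln n/\eta<q^2$. Moreover, $\ln R=O(n/\ln n)$.

Let $f_s^{[t]}$ be the $t$-th Hasse derivative, that is, the coefficient of $S^t$ in $f_s(T+S)$. For $Q\in M$, let $Q[f]\in\F[T]$ be obtained by setting $U_{s,t}=f_s^{[t]}$. If $f$ is admissible, then $\deg Q[f]\le\deg Q$.

For $j\in\mathcal{I}_n$ and $u\in\F^\kappa$, consider the substitution, in new variables $H_{s,t}$,
\begin{equation}\label{eq:substitution}
U_{s,0}\mapsto u_s+(T-a_j)H_{s,0},\qquad U_{s,t}\mapsto(T-a_j)H_{s,t}+H_{s,t-1}\quad(t\ge1).
\end{equation}
Let $\Lambda_{j,u}$ consist of those $Q\in M$ whose image is divisible by $(T-a_j)^{m_j}$. Put $\Lambda_j(L)=\bigcap_{u\in L}\Lambda_{j,u}$, with $\Lambda_j(\emptyset)=M$. These are submodules containing $(T-a_j)^{m_j}M$. The lists $L_1,\ldots,L_n$ are \emph{certified} if the constant $1$ belongs to the $\F(T)$-span of
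\begin{equation}\label{eq:kernel}
\Bigl\{Q\in\bigcap_{j=1}^n\Lambda_j(L_j)\Bigm|\deg Q<\Delta\Bigr\}.
\end{equation}
The numbers $m_j$ depend on the bounds $\ell_j$ and not on the lists themselves.

\begin{proposition}\label{pr:sound}
Assume \eqref{eq:budget}. If the lists are certified, then every admissible tuple misses more than $\eta n/(4\kappa)$ of them. Certified lists remain certified when they are replaced by subsets. Whether given lists are certified can be decided in time $\exp(O(n/\ln n))$.
\end{proposition}

\begin{proposition}\label{pr:local}
For all $j$ and $u$, we have $\dim_\F(M/\Lambda_{j,u})\le mR\,n^{-\eta/5}/\ell_j$.
\end{proposition}

\begin{remark}
Interpolation with multiplicities goes back to \cite{GS,KV}, and its use with several polynomials to \cite{PV}. The hidden derivatives in \eqref{eq:substitution}, and the count of monomials in a weighted simplex, are adapted from \cite{BCPZZ}. Proposition~\ref{pr:local} is a version for several polynomials with the sharp dependence on $\ell_j$. By itself it only gives many elements of \eqref{eq:kernel}, all of which might vanish on a large common set. The next theorem excludes this for random lists.
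\end{remark}

\begin{theorem}\label{th:certificate}
Assume \eqref{eq:budget}. If $L_1,\ldots,L_n$ are independent homogeneous random lists with $\Ex|L_j|\le\ell_j$, then they are certified with probability at least $3/4$.
\end{theorem}

The proof selects a subspace by an extremal property, in the spirit of the Harder--Narasimhan filtration \cite{HN}. It then follows an exponential potential, as in the matrix Chernoff bound \cite{AW}, with the degrees of a reduced basis in place of eigenvalues.

A success probability of $3/4$ is far from enough for an error exponent. It will be amplified by the following variant of Talagrand's inequality on control by several points \cite{Talagrand}, which is proved by his induction.

\begin{proposition}\label{pr:cover}
Let $\Omega_1,\ldots,\Omega_r$ be finite probability spaces, and give all products the product measure. Let $\mathcal{G}\subseteq\prod_i(\Omega_i\times\Omega_i)$ have positive probability. For $\seq{x}\in\prod_i\Omega_i$, put
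\[
\dist(\seq{x},\mathcal{G})=\min_{((y_i,y_i'))_i\in\mathcal{G}}\bigl|\{i\mid x_i\notin\{y_i,y_i'\}\}\bigr|.
\]
Then $\Ex\,2^{\dist(\seq{x},\mathcal{G})}\le1/\Pr(\mathcal{G})$.
\end{proposition}

\section{Lossless Joint Source-Channel Coding with Subexponential-Time Joint Decoding}\label{sec:JSCC}

\subsection{Formulation of the Problem and the Random-Coding Bound}\label{subsec:formulation}

Fix $K$ correlated memoryless sources with joint distribution $P$ on $\prod_i\mathcal{V}_i$, and a memoryless MAC $W$ from $\prod_i\mathcal{X}_i$ to $\mathcal{Y}$. Fix also conditional input distributions $P_i(x|v)$ for $i\in\mathcal{I}_K$, and let $p_*$ be their least positive entry. All alphabets are finite. All probabilities are rational, and a draw from a fixed distribution counts as one computational step.

Encoder $i$ maps its source sequence in $\mathcal{V}_i^N$ to a sequence in $\mathcal{X}_i^N$. The decoder sees the channel output and must recover all $K$ source sequences. The \emph{score} of a tuple of source sequences and inputs is
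\[
\sigma(\seq{v},\seq{x},\seq{y})=P^N(\seq{v})\,W^N(\seq{y}|\seq{x}).
\]
We use the same term for shorter blocks. MAP decoding maximizes the score over the code.

Let $(\seq{V},\seq{X},\seq{Y})$ have distribution $\sigma(\seq{v},\seq{x},\seq{y})\prod_iP_i^N(\seq{x}_i|\seq{v}_i)$. For nonempty $A\subseteq\mathcal{I}_K$, define
\begin{equation}\label{eq:SA}
S_A=\sum_{\seq{v}_A',\seq{x}_A'}\ \prod_{i\in A}P_i^N(\seq{x}_i'|\seq{v}_i')\;1\{\sigma(\seq{v}',\seq{x}',\seq{Y})\ge\sigma(\seq{V},\seq{X},\seq{Y})\},
\end{equation}
where $(\seq{v}',\seq{x}')$ agrees with $(\seq{V},\seq{X})$ for the users outside $A$. For a random code, $S_A$ bounds the expected number of competitors that differ from the truth exactly on $A$. The \emph{random-coding union bound} (cf.\ \cite{PPV}) is
\begin{equation}\label{eq:RCU}
\RCU_N=\sum_{A\ne\emptyset}\Ex\min\{1,S_A\}.
\end{equation}
The \emph{random-coding exponent} is $E_{\mathrm r}=\min_{A\ne\emptyset}\max_{0\le\rho\le1}E_A(\rho)$, where
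\begin{equation}\label{eq:EA}
E_A(\rho)=-\ln\sum_{v_{A^c},x_{A^c},y}\ \prod_{i\notin A}P_i(x_i|v_i)\Biggl[\sum_{v_A,x_A}\prod_{i\in A}P_i(x_i|v_i)\,\bigl(P(v)W(y|x)\bigr)^{\frac1{1+\rho}}\Biggr]^{1+\rho}.
\end{equation}

\subsection{Encoders Based on Reed--Solomon Codes and Random Symbol Maps}\label{subsec:encoders}

Put $c=\ln\max\{2,1/p_*,\max_i|\mathcal{V}_i|^2\}$. Divide time into $n$ blocks of length $b=\lfloor(\ln n)/c\rfloor$, so that $N=nb$. Other values of $N$ are handled by taking the least $n$ with $nb\ge N$ and shortening some blocks, which affects none of the arguments. For large $N$, we have $cN\le n\ln n\le2cN$.

Let $q$ be a prime with $2n<q\le4n$, and let $\F=\F_q$. For each user $i$ and block $j$, choose independently
\begin{itemize}
\item a uniformly random injection $\lambda_{ij}:\mathcal{V}_i^b\to\F$, whose values are called \emph{labels};
\item for each $z\in\F$, a \emph{table} $\chi_{ij}(\cdot,z):\mathcal{V}_i^b\to\mathcal{X}_i^b$, with independent entries $\chi_{ij}(\seq{v},z)\sim P_i^b(\cdot|\seq{v})$.
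\end{itemize}
Given source blocks $\seq{v}_{i1},\ldots,\seq{v}_{in}$, encoder $\Phi_i$ finds the polynomial $F_i$ of degree less than $n$ with
\[
F_i(j)=\lambda_{ij}(\seq{v}_{ij}),\qquad j=1,\ldots,n.
\]
It computes the parity symbols $z_{ij}=F_i(-j)$, and sends $\chi_{ij}(\seq{v}_{ij},z_{ij})$ in block $j$.

This is the architecture of \cite{YCQ}, with a systematic Reed--Solomon encoder as the linear code and the tables as the quantizer. The use of an independent inner code in every block follows Thommesen \cite{Thommesen}.

\begin{lemma}\label{le:pairwise}
For distinct $\seq{v},\seq{v}'\in\mathcal{V}_i^N$ and any $\seq{x},\seq{x}'\in\mathcal{X}_i^N$, we have $\Pr\{\Phi_i(\seq{v})=\seq{x}\}=P_i^N(\seq{x}|\seq{v})$ and
\[
\Pr\{\Phi_i(\seq{v})=\seq{x},\ \Phi_i(\seq{v}')=\seq{x}'\}\le2^nP_i^N(\seq{x}|\seq{v})\,P_i^N(\seq{x}'|\seq{v}').
\]
\end{lemma}

Since $n=o(N)$, the encoders are asymptotically good in the terminology of \cite{YCQ}.

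\subsection{The Joint Decoder}\label{subsec:decoder}

Fix $\epsilon>0$, and put
\[
\eta=\min\Bigl\{\frac14,\frac{\epsilon}{8c(K+1)}\Bigr\},\qquad J=\lceil\ln^2n\rceil,\qquad \pi_j=\frac34-\frac{j}{2n}.
\]

\emph{1) Slots and candidates.} Each user $i$ has two \emph{slots} in block $j$. The source slot is located at the point $j\in\F$. Its \emph{candidates} are the blocks $\seq{v}\in\mathcal{V}_i^b$; the \emph{datum} of a candidate is its label, which is also its \emph{value}. The parity slot is located at $-j$. Its candidates are the elements $z\in\F$; the datum of $z$ is the table $\chi_{ij}(\cdot,z)$, and its value is $z$. The decoder knows all the data. The candidates used by the encoders are called \emph{true}.

\emph{2) States.} A \emph{state} consists of thresholds $\sigma_1,\ldots,\sigma_n$ and a set of \emph{known} slots, each with one declared candidate. Every user either is \emph{finished}, with all $2n$ slots known, or has fewer than $n$ known slots. Let $A$ be the set of unfinished users. If $A=\emptyset$, the state is a \emph{leaf}.

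For $i\in A$, let $\Gamma_i$ be the set of locations of its known slots. Let $Z_i=\prod_{\gamma\in\Gamma_i}(T-\gamma)$, and let $I_i$ be the polynomial of degree less than $|\Gamma_i|$ that takes the declared values on $\Gamma_i$. Any $F_i$ consistent with these values can be written as
\begin{equation}\label{eq:shorten}
F_i(T)=I_i(T)+Z_i(T)\bigl(f_{i,0}(T^2)+Tf_{i,1}(T^2)\bigr),
\end{equation}
where $f_{i,0}$ and $f_{i,1}$ have degree at most $(n-|\Gamma_i|)/2$. We apply Section~\ref{sec:certificates} to these $\kappa=2|A|$ polynomials, with
\[
a_j=j^2,\qquad k_{i,0}=k_{i,1}=\lceil(n-|\Gamma_i|)/2+\eta n\rceil.
\]
Thus both slots of a block belong to the same evaluation point $a_j$.

\emph{3) Lists.} Suppose that each candidate of each unknown slot in block $j$ is supplied with zero, one, or two data. A \emph{selection} picks, for every such slot, a candidate and one of its data. Known slots contribute their declared candidates and actual data. A selection thus gives every user a source block, an input block (the selected table applied to the source block), and two values. It is \emph{plausible} if its score with the $j$-th output block is at least $\sigma_j$.

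A point $(u_{i,0},u_{i,1})_{i\in A}\in\F^\kappa$ \emph{agrees} with the selection if, for every unknown slot of block $j$, with user $i$ and location $\gamma$, the selected value equals
\[
I_i(\gamma)+Z_i(\gamma)(u_{i,0}+\gamma u_{i,1}).
\]
The list of block $j$ consists of the points that agree with some plausible selection. We use two kinds of lists:
\begin{itemize}
\item For a set $D$ of candidates, $L_j(D)$ is obtained by giving no datum to the members of $D$ and the actual datum to every other candidate.
\item The \emph{doubled list} $\tilde L_j$ is obtained by giving every candidate two fresh independent data, namely uniform labels or tables drawn as in Section~\ref{subsec:encoders}. The decoder can sample it.
\end{itemize}

Let $g_j$ be the number of known slots of unfinished users in block $j$. Define
\begin{equation}\label{eq:mu}
\mu_j=\sum_{\seq{v}_A,\seq{x}_A}\prod_{i\in A}P_i^b(\seq{x}_i|\seq{v}_i)\,1\{\text{score}\ge\sigma_j\},\qquad \ell_j=\max\bigl\{1,\,4^{|A|}q^{|A|+g_j}\mu_j\bigr\}.
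\end{equation}
Here the sum runs over all source and input blocks of the users in $A$, and the finished users contribute their declared blocks to the score. The state is discarded if \eqref{eq:budget} fails.

\emph{4) The scan.} The decoder chooses lists $L_1^\circ,\ldots,L_n^\circ$ in order. At block $j$, it considers every set $D$ of at most $J$ candidates of unknown slots in that block. Using $N^4$ independent trials, it estimates
\[
p_j(D)=\Pr\bigl\{(L_1^\circ,\ldots,L_{j-1}^\circ,L_j(D),\tilde L_{j+1},\ldots,\tilde L_n)\text{ are certified}\bigr\},
\]
where the probability is over the doubled lists only. If some estimate is at least $\pi_j+1/(8n)$, it takes the first such $D$ as $D_j$ and sets $L_j^\circ=L_j(D_j)$. Otherwise block $j$ is \emph{skipped}, and both $D_j$ and $L_j^\circ$ are empty.

\emph{5) Branching.} A child of the state is formed by declaring at most one member of each $D_j$, and at least $\eta n/(16K)$ members in total. Any user that now has $n$ or more known slots is finished by interpolating $F_i$ and inverting the labels. The child is discarded if this is impossible.

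The decoder starts from all states in which no slot is known and each $\sigma_j$ is a possible score of one block. It explores their descendants, scanning each distinct state once. Among the source tuples found at the leaves, it outputs one whose encoding has the largest score, and it declares an error if there are none.

\begin{lemma}\label{le:list}
The probability that $S_A\le e^{-\epsilon N/2}$ for all nonempty $A$, and yet the transmitted tuple appears at no leaf, is $e^{-\Omega(N\ln N)}$.
\end{lemma}

\begin{theorem}\label{th:main}
Fix $K$, the sources, the MAC, the input distributions, and $\epsilon>0$. For all sufficiently large $N$, the scheme above has the following properties.
\begin{enumerate}
\item The labels and tables have total size $N^{O(1)}$, and each encoder runs in time $N(\ln N)^{O(1)}$.
\item On every channel output, the decoder runs in time $\exp(O(N\ln\ln N/\ln N))$.
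\item The error probability, averaged over the code and the decoder's trials, is at most $e^{\epsilon N}\RCU_N$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{co:exponent}
There is a sequence of codes with deterministic encoders running in time $N(\ln N)^{O(1)}$, randomized decoders running in time $e^{o(N)}$, and error probabilities at most $e^{-NE_{\mathrm r}+o(N)}$. The exponent $E_{\mathrm r}$ is positive whenever
\begin{equation}\label{eq:CES}
H(V_A|V_{A^c})<I(X_A;Y|X_{A^c},V_{A^c})\qquad\text{for all nonempty }A.
\end{equation}
\end{corollary}

\begin{remark}
A letter may stand for any fixed number of source symbols and channel uses. Hence the results also cover arbitrary rational bandwidth ratios, time sharing, and the multi-letter form of \eqref{eq:CES} in \cite{CES} and \cite{YCQ}.
\end{remark}

\begin{remark}
The scan is a form of the method of conditional probabilities \cite{Raghavan}. Trapping every solution in one of a few small sets of candidates resembles the hypergraph container method \cite{BMS,ST}. The decoder does not know in advance which user will be finished first. This is why the condition on $S_A$ is needed for every $A$, just as it is for MAP decoding.
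\end{remark}

\section{Further Discussions}\label{sec:discussion}

\subsection{Channel Coding and Slepian--Wolf Coding}

For independent uniform sources, and inputs that do not depend on them, \eqref{eq:EA} gives the MAC exponent of \cite{SW,Gallager}. Constant-composition codewords, as used by Liu and Hughes \cite{LH}, can do better. They are covered as well.

\begin{corollary}\label{co:cc}
Fix a periodic time-sharing sequence and, for each user, a rational conditional type given that sequence. Let $\RCU_N^{\mathrm{cc}}$ be defined by \eqref{eq:SA} and \eqref{eq:RCU}, with each $P_i^N(\cdot|\seq{v}_i)$ replaced by the uniform distribution on the corresponding conditional type class. For every $\epsilon>0$, there is an integer $h$ such that, for all large $N$ divisible by $h$, error probability at most $e^{\epsilon N}\RCU_N^{\mathrm{cc}}$ is attained with the complexities of Theorem~\ref{th:main}.
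\end{corollary}

For noiseless links of rates $R_i=\ln|\mathcal{X}_i|$ and uniform inputs, \eqref{eq:EA} becomes
\[
E_A(\rho)=\rho\sum_{i\in A}R_i-\ln\sum_{v_{A^c}}\Bigl(\sum_{v_A}P(v)^{\frac1{1+\rho}}\Bigr)^{1+\rho}.
\]
This is the random-binning exponent for Slepian--Wolf coding, which is known to be optimal near the boundary of the rate region \cite{CK}. There, Corollary~\ref{co:exponent} gives the best exponent of any code, whatever its complexity.

\subsection{The Role of Randomness and the Limits of the Result}

\begin{remark}\label{re:diagonal}
For several polynomials, no efficient list-recovery theorem can depend on list sizes alone. Take $\kappa=2$, $\eta=1/4$, $k_1=k_2=\lceil n/4\rceil$, and $L_j=\{(u,u)\mid u\in\F\}$ for every $j$. Condition \eqref{eq:budget} holds with $\ell_j=q$, and each coordinate of a list point determines the other. Nevertheless, all $q^{k_1+1}$ admissible pairs $(f,f)$ pass through the lists. The random symbol maps serve to destroy such alignments between users.
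\end{remark}

The result does not give a polynomial-time decoder, and its constants are far from practical. The code is sampled rather than explicit. Its field grows linearly with the number of blocks, whereas \cite{YCQ} uses fixed alphabets and also allows sources and channels with memory. Finally, we do not claim that $E_{\mathrm r}$ is the reliability function of a general MAC.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Results in Section~\ref{sec:certificates}}

\begin{proofof}{Proposition~\ref{pr:sound}}
If $f(a_j)=u$, write $f_s=u_s+(T-a_j)h_s$. By the Leibniz rule, the derivatives of $f$ are given by \eqref{eq:substitution} with $H_{s,t}=h_s^{[t]}$. Therefore $(T-a_j)^{m_j}$ divides $Q[f]$ for every $Q\in\Lambda_{j,u}$.

By \eqref{eq:budget}, we have $\sum_jm_j\ge B(k+3\eta n/4)\ln n-n$. Suppose that an admissible $f$ misses at most $\eta n/(4\kappa)$ lists. Since $m_j\le m$, the sum of $m_j$ over the remaining positions is at least $B(k+\eta n/2)\ln n-n\ge\Delta$. For $Q$ in \eqref{eq:kernel}, the polynomial $Q[f]$ then has more zeros than its degree, so it is zero. Thus $1$ is not in the span of \eqref{eq:kernel}.

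Replacing lists by subsets only enlarges \eqref{eq:kernel}. Finally, \eqref{eq:kernel} is the solution space of a linear system over $\F$ of size $\exp(O(n/\ln n))$. Membership of $1$ in its span is decided by comparing the ranks of two polynomial matrices, in time polynomial in this size.
\end{proofof}

\begin{proofof}{Proposition~\ref{pr:local}}
We may assume $m_j>0$, and hence $\ell_j\le n^\kappa$. Put $h=\kappa d$ and $w=hB$. For $r\ge0$, the simplex of nonnegative real vectors $x=(x_{s,t})_{t\ge1}$ with $\wt(x)\le r$ has volume
\[
\omega(r)=\frac{r^h}{h!\,(d!)^\kappa}\le\omega(w)\,e^{(r-w)/B}.
\]

A uniform point of the simplex with $r=w$ satisfies $\Ex\,x_{s,t}=w/((h+1)t)\le B/t$. So $\sum_sk_s|x_s|$ has mean at most $Bk(\ln d+1)$. By Markov's inequality, a fraction at least $2/(\ln d+3)$ of this simplex satisfies the last condition in \eqref{eq:monomials}. Rounding coordinates down gives
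\begin{equation}\label{eq:Rlower}
R\ge B^\kappa\omega(w)/\ln n.
\end{equation}
In the other direction, attach a unit cube to each integer point. This raises the weight by at most $\kappa B$, so the number of integer points of weight at most $r$ is at most
\begin{equation}\label{eq:lattice}
\omega(w)\,e^{\kappa+(r-w)/B}.
\end{equation}

Let $\nu=\lceil\ln^2n\rceil$ and $D_0=\kappa B\ln(d/(e^2\nu))$. Write $|\beta|=\sum_s|\beta_s|$, and call a member of $\mathcal{B}$ \emph{short} if $|\beta|<D_0$. The unit cubes of the short exponent vectors lie in the region $\wt(x)\le w+\kappa B$, $|x|\le D_0+h$. Its volume is at most
\[
\int_{x\ge0}\exp\Bigl(\frac{w+\kappa B-\wt(x)}{B}+\frac{\nu(D_0+h-|x|)}{B}\Bigr)dx
=\frac{e^{h+\kappa+\nu(D_0+h)/B}\,B^h}{\prod_{t=1}^d(t+\nu)^\kappa}.
\]
Now use $h!\le e\sqrt h\,(h/e)^h$ and $\prod_{t=1}^d(t+\nu)/d!=\binom{d+\nu}{\nu}\ge(d/\nu)^\nu$. The last display is then at most $\omega(w)\,e^{\kappa+1}\sqrt h\,e^{-\kappa\nu}$. There are $(B+1)^\kappa$ choices for the exponents $\beta_{s,0}$, so by \eqref{eq:Rlower} at most $Rn^{-\kappa-1}$ monomials are short.

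Next, expand the image under \eqref{eq:substitution} of a monomial that is not short, modulo $(T-a_j)^{m_j}$. Give $H_{s,t}$ weight $t$. Each of the $|\beta|$ factors with $t\ge1$ either supplies a factor $T-a_j$ or lowers the weight by one. Every surviving monomial in $H$ therefore has weight at most $w-D_0+m_j$. Its exponent of each $H_{s,0}$ is at most $\beta_{s,0}+\beta_{s,1}=O(B\ln n)$. By \eqref{eq:Rlower} and \eqref{eq:lattice}, the number of such monomials in $H$ is at most
\[
R(\ln n)^{O(1)}e^{(m_j-D_0)/B}\le R(\ln n)^{O(1)}n^{-\eta/4}/\ell_j,
\]
because $e^{-D_0/B}=n^{-\kappa}(\ln n)^{O(1)}$ and $e^{m_j/B}\le n^{\kappa-\eta/4}/\ell_j$.

The quotient $M/\Lambda_{j,u}$ is isomorphic to the image of $M$ modulo $(T-a_j)^{m_j}$. Each of these monomials in $H$, and each short monomial, contributes at most $m_j\le m$ dimensions to that image. Since $n^{-\kappa-1}\le n^{-1}/\ell_j$, the result follows.
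\end{proofof}

\begin{proofof}{Theorem~\ref{th:certificate}}
Every submodule $\mathcal{N}\subseteq M$ has a \emph{reduced basis} $Q_1,\ldots,Q_r$, with degrees $0\le\delta_1\le\cdots\le\delta_r$, such that
\[
\deg\sum_ic_iQ_i=\max_i(\deg c_i+\delta_i)\qquad(c_i\in\F[T]).
\]
This is the usual row reduction of polynomial matrices \cite{Forney75}, applied after multiplying the coordinate of $U^\beta$ by $T^{\deg U^\beta}$. For an integer $t$, the elements of degree less than $t$ form an $\F$-space of dimension $\sum_i(t-\delta_i)_+$. So the $\delta_i$ depend only on $\mathcal{N}$, and we put $\deg\mathcal{N}=\sum_i\delta_i$. Taking $t$ large shows that, for a submodule $\mathcal{N}'\subseteq\mathcal{N}$ of the same rank,
\begin{equation}\label{eq:index}
\deg\mathcal{N}'=\deg\mathcal{N}+\dim_\F(\mathcal{N}/\mathcal{N}').
\end{equation}

\emph{Step 1: Choice of a subspace.} For an $\F(T)$-subspace $G$ of the span of $\mathcal{B}$, put $M_G=M\cap G$ and
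\[
\tau_j(G)=\Ex\dim_\F\bigl(M_G/(M_G\cap\Lambda_j(L_j))\bigr),\qquad \tau(G)=\sum_j\tau_j(G).
\]
Each $\tau_j$ is nondecreasing in $G$. Let $C=n^{\eta/10}$ and $\theta=B(k+\eta n/8)\ln n$, so that $\theta\le2nm$. Define
\[
\varphi(G)=\theta\dim G-\deg M_G-C\tau(G).
\]
For the whole space, Proposition~\ref{pr:local} gives $\tau\le nmRn^{-\eta/5}$, and $\deg M\le RBk\ln n$. Its value of $\varphi$ is therefore at least $Rnm\bigl(\eta/(8\kappa)-n^{-\eta/10}\bigr)>0$. Only finitely many subspaces have $\varphi>0$, since they have reduced bases of bounded degree and $\F$ is finite.

Fix a maximizer $G$, and let $r=\dim G\ge1$. For every subspace $G'\subseteq G$,
\begin{equation}\label{eq:extremal}
\deg M_G-\deg M_{G'}+C\bigl(\tau(G)-\tau(G')\bigr)\le\theta\,(r-\dim G').
\end{equation}
Take $G'$ to be spanned by all but the last vector of a reduced basis of $M_G$. Then \eqref{eq:extremal} shows that every degree in that basis is at most $\theta$.

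\emph{Step 2: The effect of one list.} Starting from $M_G$, intersect with the modules $\Lambda_j(L_j)$ one at a time, in a uniformly random order. Let $\mathcal{N}$ be the current module, with reduced basis $Q_1,\ldots,Q_r$ and degrees $\delta_1\le\cdots\le\delta_r$. Define the potential
\[
\Psi=\sum_{i=1}^re^{\delta_i/m}.
\]
Let $G_i$ be the span of $Q_1,\ldots,Q_i$, and let $\mathcal{N}_i=\mathcal{N}\cap G_i$. Let $j$ be the next position. Write $\Lambda=\Lambda_j(L_j)$ and $\mathcal{N}'=\mathcal{N}\cap\Lambda$, and use primes for the new degrees and potential.

The coefficients of $Q_i$ in the elements of $\mathcal{N}_i\cap\Lambda$ form an ideal containing $(T-a_j)^{m_j}$. It is generated by $(T-a_j)^{o_i}$ for some $0\le o_i\le m$, and
\begin{equation}\label{eq:orders}
\dim_\F\bigl(\mathcal{N}_i/(\mathcal{N}_i\cap\Lambda)\bigr)=o_1+\cdots+o_i.
\end{equation}
In an element of $\mathcal{N}_i\cap\Lambda$ of degree less than $t$, the coefficient of $Q_i$ has degree less than $t-\delta_i$ and is divisible by $(T-a_j)^{o_i}$. Counting dimensions along the flag $(G_i)$ gives
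\[
\sum_i(t-\delta_i')_+\le\sum_i(t-\delta_i-o_i)_+\qquad\text{for every integer }t.
\]
Also $\sum_i\delta_i'=\sum_i(\delta_i+o_i)$, by \eqref{eq:index} and \eqref{eq:orders}. On a finite interval of integers, a convex function is an affine function plus a nonnegative combination of the functions $x\mapsto(t-x)_+$. Hence
\begin{equation}\label{eq:potential}
\Psi'\le\sum_ie^{(\delta_i+o_i)/m}\le\Psi+\frac2m\sum_ie^{\delta_i/m}o_i.
\end{equation}

\emph{Step 3: Averaging.} Let $\Pi$ be the product of $(T-a_{j'})^{m_{j'}}$ over the positions $j'$ already used. Then $\mathcal{N}\supseteq\Pi M_G$, $\deg\Pi\le nm$, and $\Pi(a_j)\ne0$. Multiplication by $\Pi$ is invertible on $M_{G_i}/(M_{G_i}\cap\Lambda)$, so $\mathcal{N}_i$ maps onto this quotient. Thus \eqref{eq:orders} is also the dimension of this quotient. Since $L_j$ is independent of the past,
\begin{equation}\label{eq:conditional}
\Ex\Bigl[\sum_{i'>i}o_{i'}\Bigm|\text{past},\,j\Bigr]=\tau_j(G)-\tau_j(G_i),\qquad0\le i<r.
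\end{equation}
Applying \eqref{eq:index} to $\mathcal{N}\subseteq M_G$ and to $\mathcal{N}_i\subseteq M_{G_i}$ gives
\[
\deg M_{G_i}-\deg M_G=\dim_\F\bigl(M_G/(\mathcal{N}+M_{G_i})\bigr)-\sum_{i'>i}\delta_{i'}\le(r-i)nm.
\]
The inequality holds because $M_G/M_{G_i}$ is free of rank $r-i$, and the displayed quotient is annihilated by $\Pi$. By \eqref{eq:extremal}, it follows that
\[
\tau(G)-\tau(G_i)\le3(r-i)nm/C.
\]

Suppose that $n'$ positions remain. The differences $\tau_j(G)-\tau_j(G_i)$ are nonnegative for all $j$. So the average of \eqref{eq:conditional} over the next position is at most $3(r-i)nm/(Cn')$. The weights $e^{\delta_i/m}$ are nondecreasing, and summation by parts in \eqref{eq:potential} yields
\[
\Ex[\Psi'\mid\text{past}]\le\Psi\Bigl(1+\frac{6n}{Cn'}\Bigr).
\]
The initial potential is at most $Re^{\theta/m}$. The final one therefore has mean at most
\[
Re^{\theta/m}\exp\bigl(6n(1+\ln n)/C\bigr)=e^{\theta/m+o(n)}.
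\]
Since $(\Delta-\theta)/m=\eta n/(8\kappa)$, Markov's inequality shows that all the final degrees are less than $\Delta$, except with probability $e^{-\eta n/(8\kappa)+o(n)}$. In that event, the span of \eqref{eq:kernel} contains $G$.

\emph{Step 4: Translations.} For an admissible $g$, let $\mathsf{t}_g$ be the substitution $U_{s,t}\mapsto U_{s,t}+g_s^{[t]}$. These maps form a group. They preserve $M$, because $\mathcal{B}$ is closed under taking divisors, and they preserve degrees.

Write $g_s=g_s(a_j)+(T-a_j)\bar g_s$. Applying $\mathsf{t}_g$ and then \eqref{eq:substitution} for $u$ is the same as applying \eqref{eq:substitution} for $u+g(a_j)$ and then $H_{s,t}\mapsto H_{s,t}+\bar g_s^{[t]}$. Hence $\mathsf{t}_g\Lambda_{j,u}=\Lambda_{j,u-g(a_j)}$. The lists are independent and homogeneous, so the conclusion of Step~3 holds for each $\mathsf{t}_gG$ with the same probability.

The subspace $G^+=\sum_g\mathsf{t}_gG$ is the sum of at most $R=e^{o(n)}$ of these translates. By the union bound, the span of \eqref{eq:kernel} contains $G^+$ with probability $1-o(1)$. It remains to show that $1\in G^+$.

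Choose a nonzero $Q\in G^+$ of least total degree in $U$. For every admissible $g$, the difference $\mathsf{t}_gQ-Q$ lies in $G^+$ and has smaller total degree, so it is zero. Thus $Q^*=Q-Q[0]$ satisfies $Q^*[g]=0$ for every admissible $g$. Suppose that $Q^*\ne0$. Scale it so that its coefficients are coprime polynomials in $\F[T]$, and set $T=\xi$, where $\xi\in\F_{q^2}\setminus\F$. We obtain a nonzero polynomial over $\F_{q^2}$ of total degree less than $q^2$.

On polynomials of degree less than $2(d+1)$, the map $g_s\mapsto(g_s^{[t]}(\xi))_{0\le t\le d}$ is injective. Indeed, an element of its kernel is divisible by the $(d+1)$-st power of the minimal polynomial of $\xi$. By counting, the map is onto $\F_{q^2}^{d+1}$. Since $k_s\ge2(d+1)$, our polynomial vanishes at every point over $\F_{q^2}$, which is impossible. Hence $Q$ is a nonzero element of $\F(T)$, and $1\in G^+$.
\end{proofof}

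\begin{proofof}{Proposition~\ref{pr:cover}}
Discard points of probability zero and use induction on $r$, the case $r=0$ being trivial. Let $\mathcal{H}$ be the projection of $\mathcal{G}$ onto the first $r-1$ pairs. For $\omega\in\Omega_r$, let $\mathcal{H}_\omega$ be the projection of those members of $\mathcal{G}$ whose last pair contains $\omega$. Put
\[
h(\omega)=\max\{1/2,\ \Pr(\mathcal{H}_\omega)/\Pr(\mathcal{H})\}\in[1/2,1].
\]
The distance from $(\seq{x}',\omega)$ to $\mathcal{G}$ is at most $1+\dist(\seq{x}',\mathcal{H})$. If $\mathcal{H}_\omega$ is nonempty, it is also at most $\dist(\seq{x}',\mathcal{H}_\omega)$. For independent $\omega,\omega',\omega''$, induction and the definition of $\mathcal{H}_\omega$ give
\[
\Ex\,2^{\dist(\seq{x},\mathcal{G})}\le\frac{\Ex[1/h(\omega)]}{\Pr(\mathcal{H})},\qquad \Pr(\mathcal{G})\le\Pr(\mathcal{H})\,\Ex\min\{h(\omega'),h(\omega'')\}.
\]
It suffices to show that $\min\{h(\omega'),h(\omega'')\}/h(\omega)$ has mean at most one. Order the three values as $h_1\le h_2\le h_3$, and put $a=h_2/h_1\in[1,2]$. Averaging over which sample plays the role of $\omega$ gives
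\[
\frac13\Bigl(\frac{h_2}{h_1}+\frac{h_1}{h_2}+\frac{h_1}{h_3}\Bigr)\le\frac13\Bigl(a+\frac2a\Bigr)\le1,
\]
as required.
\end{proofof}

\subsection{Proofs of Results in Section~\ref{sec:JSCC}}

We will use the inequalities $p_*^{-b}\le n<q/2$ and $|\mathcal{V}_i|^{2b}\le n$, which follow from the choice of $b$.

\begin{proofof}{Lemma~\ref{le:pairwise}}
The parities are independent of the tables, which gives the first assertion.

Let $S\ne\emptyset$ be the set of blocks in which $\seq{v}$ and $\seq{v}'$ differ. The difference $F$ of their polynomials has degree less than $n$. It vanishes at $j$ for $j\notin S$, and takes independent uniform nonzero values at the points $j\in S$. For $Z\subseteq\mathcal{I}_n\setminus S$, we claim that
\[
\Pr\{F(-j)=0\text{ for all }j\in Z\}\le(q-1)^{-|Z|}.
\]
If $|Z|\ge|S|$, the event would give a nonzero $F$ at least $n$ zeros. Otherwise, fix the values at $|S|-|Z|$ points of $S$. Together with the prescribed zeros, they determine $F$. So at most one choice of the other $|Z|$ values is possible, which proves the claim.

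Given the labels, let $Z$ be the set of blocks in which both the source blocks and the parities coincide. Outside $Z$, the two input blocks are independent. In a block of $Z$ they are equal, and their joint probability is at most $p_*^{-b}$ times the product of their marginal probabilities. Summing over $Z$ gives a factor of at most $(1+p_*^{-b}/(q-1))^n\le2^n$.
\end{proofof}

\begin{proofof}{Lemma~\ref{le:list}}
Call a state \emph{correct} if its thresholds are the true block scores and all its declared candidates are true. There are at most $4^{Kn}$ correct states, one for each permitted set of known slots. Attach independent trials to every state in advance. We will show that, except with probability $e^{-\Omega(N\ln N)}$, the following holds whenever all $S_A\le e^{-\epsilon N/2}$:
\begin{quote}
$(*)$ No correct state other than a leaf is discarded, and in the scan of each such state, at least $\eta n/(16K)$ of the sets $D_j$ contain a true candidate.
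\end{quote}
Under $(*)$, each of these states has a correct child. The decoder starts from a correct state, so it reaches the correct leaf.

The event $(*)$ also makes sense if all labels are independent and uniform, rather than injective. In that ensemble, each of the $Kn$ label maps is injective with probability at least $1-|\mathcal{V}_i|^{2b}/q\ge1/2$. Conditioning on injectivity gives the actual ensemble, and increases probabilities by a factor of at most $2^{Kn}$. We may therefore assume independent labels.

Fix a set of known slots with $A\ne\emptyset$. Condition on the source sequences, the data of all true candidates, and the channel output, and suppose that $S_A\le e^{-\epsilon N/2}$. The true parities are functions of the true labels, and the output depends on the code only through the true table entries. Thus the data of the false candidates are still independent, with their original distributions.

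\emph{Step 1: The doubled lists.} The lists $\tilde L_j$ are independent. They are also homogeneous. A translation of $\F^\kappa$ shifts the value required in each unknown slot by a constant. In a source slot, shifting all the fresh labels preserves their distribution. In a parity slot, shifting the candidates permutes independent and identically distributed tables. Neither operation affects scores.

Each selection agrees with exactly $q^{g_j}$ points. To count plausible selections, fix a source block $\seq{v}$ and an input block $\seq{x}$ for a user $i\in A$. If its parity slot is unknown, the expected number of choices in that slot that map $\seq{v}$ to $\seq{x}$ is $2qP_i^b(\seq{x}|\seq{v})$. If the slot is known, there is at most one choice, and then $1\le qP_i^b(\seq{x}|\seq{v})$ because $qp_*^b\ge1$. The source slot offers at most two data for $\seq{v}$. Summing over the plausible blocks gives
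\[
\Ex|\tilde L_j|\le4^{|A|}q^{|A|+g_j}\mu_j.
\]
The true blocks contribute to \eqref{eq:mu}, so $q^{|A|}\mu_j\ge1$. The right-hand side above is therefore $\ell_j$.

A tuple that reaches the true score in every block reaches the true total score, so $\prod_j\mu_j\le S_A$. By the choice of $\eta$,
\[
\ln S_A\le-\epsilon N/2\le-(2K+2)\eta n\ln n.
\]
Put $g=\sum_jg_j=\sum_{i\in A}|\Gamma_i|\le Kn$. Since $q\le4n$,
\[
\sum_j\ln\ell_j\le(|A|n+g)\ln n+3Kn\ln4+\ln S_A.
\]
On the other hand,
\[
\kappa n-k-\eta n\ge|A|n+g-(2K+1)\eta n-2K.
\]
Hence \eqref{eq:budget} holds for large $n$, and the state is not discarded. By Theorem~\ref{th:certificate}, the doubled lists are certified with probability at least $\pi_0=3/4$.

\emph{Step 2: Few blocks are skipped.} Let $p_j^\circ$ be the probability that $(L_1^\circ,\ldots,L_j^\circ,\tilde L_{j+1},\ldots,\tilde L_n)$ are certified, given the first $j$ lists. Call block $j$ \emph{unlucky} if $p_{j-1}^\circ\ge\pi_{j-1}$, but no set $D$ of size at most $J$ has
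\[
p_j(D)\ge\pi_{j-1}-\frac1{4n}=\pi_j+\frac1{4n}.
\]
Condition also on the data and trials of the earlier blocks, and suppose that $p_{j-1}^\circ\ge\pi_{j-1}$. Let $\mathcal{G}$ be the set of assignments of two data to each candidate of the unknown slots in block $j$ for which the conditional probability of certification is at least $\pi_{j-1}-1/(4n)$. This conditional probability is at most one and has mean $p_{j-1}^\circ$. Hence $\Pr(\mathcal{G})\ge1/(4n)$.

Form $\seq{x}$ from the actual data of the false candidates and independent dummy data for the true ones. It has the product distribution and is independent of $\mathcal{G}$. By Proposition~\ref{pr:cover},
\[
\Pr\{\dist(\seq{x},\mathcal{G})>J-2K\}\le4n\,2^{2K-J}.
\]
Outside this event, some member of $\mathcal{G}$ covers $\seq{x}$ at all but $J-2K$ candidates. Let $D$ consist of those candidates and the true candidates of the unknown slots, of which there are at most $2K$. Then $L_j(D)$ is contained in the doubled list of that member. By the monotonicity in Proposition~\ref{pr:sound}, block $j$ is not unlucky.

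Each block is thus unlucky with conditional probability at most $4n2^{2K-J}$. The probability that more than $\eta n/(16K)$ blocks are unlucky is at most
\[
2^n\bigl(4n\,2^{2K-J}\bigr)^{\eta n/(16K)}=e^{-\Omega(n\ln^2n)}.
\]
The scan makes $\exp(O(\ln^3n))$ estimates. By Hoeffding's inequality, each is within $1/(8n)$ of its target, except with probability $2e^{-N^2/32}$.

Suppose that all estimates are this accurate. Then $p_j^\circ\ge\pi_j$ for every $j$, by induction. For an accepted set, this follows from the acceptance rule. For a skipped block, monotonicity gives $p_j^\circ\ge p_{j-1}^\circ$. It also follows that only unlucky blocks are skipped.

\emph{Step 3: True candidates are deleted.} At the end, no randomness remains and $p_n^\circ\ge1/4$. So the lists $L_1^\circ,\ldots,L_n^\circ$ are certified. The true polynomials $f_{i,0},f_{i,1}$ in \eqref{eq:shorten} form an admissible tuple. By Proposition~\ref{pr:sound}, it misses more than $\eta n/(8K)$ of these lists.

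The true selection is plausible in every block. A list can therefore be missed only if its block was skipped or $D_j$ contains a true candidate. At most $\eta n/(16K)$ blocks were skipped, so the second alternative occurs at least $\eta n/(16K)$ times.

The union bound over the correct states and the conditioning on injectivity cost a factor $e^{O(n)}$. Since $n\ln^2n=\Theta(N\ln N)$, the lemma follows.
\end{proofof}

\begin{proofof}{Theorem~\ref{th:main}}
The labels and tables have $O(Knq\max_i|\mathcal{V}_i|^b)$ entries. Encoding consists of table look-ups, one interpolation, and one multipoint evaluation. Fast polynomial arithmetic gives the first assertion.

The score of a block depends only on its joint type. Hence there are $(b+1)^{O(n)}$ initial states. Each state has at most $(J+1)^n$ children. Each child has at least $\eta n/(16K)$ more known slots than its parent, so the depth is at most $32K^2/\eta$. There are thus $\exp(O(n\ln\ln n))$ states. Every list can be constructed in polynomial time, and by Proposition~\ref{pr:sound} a scan takes time $\exp(O(n/\ln n))$. The second assertion follows from $n=\Theta(N/\ln N)$.

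By Lemma~\ref{le:pairwise} and the independence of the encoders, the sources, inputs, and output have the distribution of $(\seq{V},\seq{X},\seq{Y})$. An error requires one of the following three events.
\begin{itemize}
\item Some $S_A$ exceeds $e^{-\epsilon N/2}$. By Markov's inequality, this has probability at most $e^{\epsilon N/2}\RCU_N$.
\item The event of Lemma~\ref{le:list} occurs. Since $S_{\{1\}}\ge p_*^N$, we have $\RCU_N\ge p_*^N$. So this event has probability at most $\RCU_N$ for large $N$.
\item Another source tuple has an encoding whose score is at least the true score. Given $(\seq{V},\seq{X},\seq{Y})$, Lemma~\ref{le:pairwise} bounds the probability of this by $\min\{1,2^{Kn}\sum_AS_A\}$. Its unconditional probability is at most $2^{Kn}\RCU_N$.
\end{itemize}
The sum of the three bounds is at most $e^{\epsilon N}\RCU_N$ for large $N$.
\end{proofof}

\begin{proofof}{Corollary~\ref{co:exponent}}
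For $0\le\rho\le1$, use $\min\{1,S_A\}\le S_A^\rho$. Bound the indicator in \eqref{eq:SA} by the ratio of the two scores raised to the power $1/(1+\rho)$. The resulting expectation factors over time, and gives $\Ex\min\{1,S_A\}\le e^{-NE_A(\rho)}$. Hence $\RCU_N\le2^Ke^{-NE_{\mathrm r}}$.

For each fixed $\epsilon$, the time bound in Theorem~\ref{th:main} is eventually less than $e^{\epsilon N}$. Let $\epsilon$ tend to zero sufficiently slowly, and fix labels and tables that perform at least as well as the average. The encoders do not depend on $\epsilon$. This proves the first assertion. The second follows from $E_A(0)=0$ and
\[
E_A'(0)=I(X_A;Y|X_{A^c},V_{A^c})-H(V_A|V_{A^c}),
\]
which is obtained by differentiating \eqref{eq:EA}.
\end{proofof}

\subsection{Proofs of Results in Section~\ref{sec:discussion}}

\begin{proofof}{Corollary~\ref{co:cc}}
Let $h$ be a multiple of the period for which the given conditional types exist at length $h$. Treat $h$ symbols as one letter, and take the input distributions to be uniform on the conditional type classes of length $h$.

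A conditional type class of length $h$ and conditional entropy $H$ has at least $e^{hH}(h+1)^{-O(1)}$ members. The corresponding class of length $N$ has at most $e^{NH}$ members, and contains all concatenations of members of the shorter class. Each product input distribution is therefore at most $e^{\delta N}$ times the uniform distribution on the longer class, where $\delta=O((\ln h)/h)$.

It follows that both $S_A$ and the distribution of $(\seq{V},\seq{X},\seq{Y})$ are at most $e^{K\delta N}$ times their constant-composition counterparts. So the bound \eqref{eq:RCU} for the product ensemble is at most $e^{2K\delta N}\RCU_N^{\mathrm{cc}}$. Choose $h$ with $2K\delta\le\epsilon/2$, and apply Theorem~\ref{th:main} with $\epsilon/2$.
\end{proofof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the random-coding exponent for correlated memoryless sources over a discrete memoryless MAC does not require exponential-time decoding. For these systems, this answers the decoding problem of \cite{YCQ} with no loss of exponent, at subexponential cost. Table~\ref{tab:compare} places the result among the usual methods.

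\begin{table}[htbp]
\renewcommand{\arraystretch}{1.3}
\caption{Decoding time and reliability of coding schemes for multiple-access channels}\label{tab:compare}
\centering
\begin{tabular}{lll}
\hline
\textbf{Scheme} & \textbf{Decoding time} & \textbf{Error exponent}\\
\hline
Random codes with exhaustive joint decoding & $e^{\Theta(N)}$ & $E_{\mathrm r}$\\
Classical concatenation & $N^{O(1)}$ & positive, in general below $E_{\mathrm r}$\\
Polar codes with successive cancellation & $O(N\ln N)$ & zero\\
Theorem~\ref{th:main} & $\exp(O(N\ln\ln N/\ln N))$ & $E_{\mathrm r}-\epsilon$\\
Corollary~\ref{co:exponent} & $e^{o(N)}$ & $E_{\mathrm r}$\\
\hline
\end{tabular}
\end{table}

The decoder uses interpolation only through a sound and monotone test that succeeds on random lists. The covering inequality then supplies both the search procedure and the very small failure probability. Whether the joint exponent can be attained in polynomial time remains open. Along the present route, this would require a faster test and also a way to avoid branching in every block.

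\end{document}
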